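\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\title{Expanding solutions of the planar network flow: \\ their topology and their number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\calL}{\mathcal L}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{main}{Main Theorem}

\begin{document}
\maketitle

\begin{abstract}
We determine which planar graphs occur as self-similar expanding solutions of the network flow: they are
exactly the trivalent graphs in which every enclosed region has at least seven sides. We show that any $k$
half-lines give rise to only finitely many solutions, as conjectured by Lira, Mazzeo, Pluda and S\'aez. There
are at most $7^k$, and the least possible number is the $k$-th Riordan number. We find the largest number of
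enclosed regions up to an additive constant, and disprove the conjecture of Mazzeo and S\'aez that connected
solutions are as numerous as the corresponding Steiner trees in the hyperbolic plane.
\end{abstract}

\section{Introduction}
When a network of curves in the plane moves by curvature, its junctions may collide, and the flow must then be
restarted from a vertex of higher valence. The ways of doing so are modelled on the self-similar solutions
which come out of a union of half-lines. This is the basis of the short-time existence theorems of Ilmanen,
Neves and Schulze \cite{INS} and of Lira, Mazzeo, Pluda and S\'aez \cite{LMPS}; see \cite{MNPS} for a survey.
One would therefore like to know what these solutions look like, and how many there are.

\begin{definition}
A fan $C_0$ is a union of $k \geq 2$ distinct half-lines issuing from the origin. An expander for $C_0$ is a
finite embedded network $\Gamma$, possibly disconnected, whose edges satisfy $\kappa = x\cdot\nu$ and meet in
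threes at angles $2\pi/3$, and which has exactly $k$ ends, one asymptotic to each half-line. We write $N(C_0)$
for the number of expanders for $C_0$.
\end{definition}

The corresponding flow is $\sqrt{2t}\,\Gamma$. Schn\"urer and Schulze \cite{SS} proved that $N(C_0)=1$ when
$k=3$. Mazzeo and S\'aez \cite{MS} identified expanders with networks of geodesics for the metric
\[
g = e^{|x|^2}|dx|^2,
\]
a point of view which is also due to Ilmanen and White, and proved that every fan has an expander which is a
connected tree. They conjectured that the number of connected solutions is the same as for the hyperbolic
metric with the same points at infinity. It was shown in \cite{INS} that a fan has at most one expander in each
topological class, and noted there that expanders with loops exist. The finiteness of $N(C_0)$ is stated for
generic fans, and conjectured for all fans, in the introduction of \cite{LMPS}.

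To state our result, let $B$ be the closed disc obtained by adding to $\RR^2$ its circle of directions. A
{\it type} is an isotopy class of finite graphs in $B$ which have $k$ labelled univalent vertices on $\del B$,
are otherwise trivalent, and all of whose components meet $\del B$. A face is {\it bounded} if it does not meet
$\del B$, and a type is {\it admissible} if every bounded face has at least seven sides. Let $R_k$ be the
number of noncrossing partitions of $k$ points on a circle into blocks of size at least two. These are the
Riordan numbers $1,1,3,6,15,36,\ldots$ $(k = 2,3,\ldots)$, which grow like a constant times $3^k k^{-3/2}$.
Finally, put $\phi = (1+\sqrt5)/2$.

\begin{main}
\leavevmode
\begin{itemize}
\item[i)] A type is realized by an expander for some fan if and only if it is admissible.
\item[ii)] Every fan of $k$ half-lines satisfies $R_k \leq N(C_0) \leq 7^k$. For every $k$ there are fans with
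$N(C_0) = R_k$, and these have exactly one connected expander.
\item[iii)] The largest number $\Phi(k)$ of bounded faces of an expander with $k$ ends is zero for $k \leq 6$,
and for $k \geq 7$ it satisfies
\[
\left\lfloor \frac{k-15}{\phi} \right\rfloor \leq \Phi(k) < \frac{k-5}{\phi}.
\]
\item[iv)] There is a fan of four half-lines with one connected expander whose points at infinity are spanned
by two hyperbolic Steiner trees, and another for which these numbers are two and one.
\end{itemize}
\end{main}

Most of the work lies in showing that every admissible type occurs. The necessity in i) is the von
Neumann--Mullins area law. The upper bounds in ii) and iii) follow quickly from this law, the uniqueness theorem
of \cite{INS}, and combinatorial results of Kuperberg \cite{K} and of Haslegrave and Panagiotis \cite{HP}. We
do not determine the largest value of $N(C_0)$ when $k \geq 6$, nor its exact exponential rate of growth.

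We collect the facts we need about geodesics in \S 2, and about geodesic networks in \S 3. Networks of
prescribed type are constructed in \S 4, and the remaining parts of the theorem are proved in \S 5.

\section{Geodesics of the expander metric}
The metric $g$ is complete, with curvature $K = -2e^{-r^2}$, so that $K\,dA_g = -2\,dx\,dy$. Its ideal boundary
is $\del B$, and any two points of $B$ are joined by a unique geodesic \cite[\S 2]{MS}. From now on, rays and
lengths are those of $g$. We identify a point of $\del B$ with its polar angle $\theta$. Angles are counted
positively to the left, and on $\del B$ `left' means counterclockwise.

Let $\psi$ be the angle from the outward radial direction to the tangent of an oriented geodesic. Clairaut's
relation and its derivative read
\begin{equation}
r e^{r^2/2}\sin\psi = c, \qquad d\psi = -(1+r^2)\,d\theta.
\label{eq:cl}
\end{equation}
Thus $|\psi|$ decreases from $\pi$ to $0$ along any geodesic which is not radial. Near its forward endpoint
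$\theta_\infty$, a geodesic is the graph
\[
\theta(r) = \theta_\infty - \int_r^\infty \frac{c\,ds}{s\sqrt{s^2e^{s^2}-c^2}}.
\]
It follows that $\theta_\infty$ depends smoothly on the geodesic. Moreover, the component $u$ of a Jacobi field
along the left normal is $re^{r^2/2}\cos\psi\;\delta\theta_\infty + O(r^{-2})$. Hence the endpoint is stationary
if and only if $u \to 0$, and otherwise it moves to the side given by the eventual sign of $u$. Recall also that
$u'' = -Ku$, so that $uu'$ is strictly increasing unless $u \equiv 0$, and that $u'$ is the rate at which the
tangent of the geodesic turns to the left.

\begin{lemma}\label{le:far}
Let $x_n \in \RR^2$ with $r_n = |x_n| \to \infty$, and fix $\eta>0$.
\begin{itemize}
\item[i)] Along an arc or ray which leaves $x_n$ at an angle $\psi_n$ with $|\psi_n| \leq \pi-\eta$, we have
$r^2 \geq r_n^2 - O(1)$, and $\theta$ changes by $(\psi_n - \psi_n' + o(1))/r_n^2$. Here $\psi_n'$ is the final
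value of $\psi$, which is zero for a ray.
\item[ii)] Let $p_n \in \del B$ and $r_n^2(p_n - \theta(x_n)) \to \lambda \in [-\infty,\infty]$, the difference
being taken in $[-\pi,\pi]$. If $|\lambda|<\pi$, the direction from $x_n$ to $p_n$ has $\psi \to \lambda$.
Otherwise it is asymptotically inward, that is, $|\psi| \to \pi$. The direction to any point of a fixed compact
subset of $\RR^2$ is also asymptotically inward.
\end{itemize}
\end{lemma}
\begin{proof}
By the first equation in (\ref{eq:cl}), $r^2 - r_n^2$ is bounded below, and is bounded above wherever
$|\psi| \geq \e$. Integrating $d\theta = -d\psi/(1+r^2)$ gives i). The endpoint of a ray is a monotone function of
its initial direction, so i) implies the first two claims in ii). The last holds by comparison with a Euclidean
triangle, since $K<0$.
\end{proof}

If $e(s)$ is a geodesic and $P \in B$ is neither on it nor one of its endpoints, let $\alpha_P(s) \in (0,\pi)$ be
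the unsigned angle between $e'(s)$ and the direction to $P$.

\begin{lemma}\label{le:aim}
The function $\alpha_P$ has positive derivative, and tends to $\pi$ as $s \to \infty$. The endpoint of the ray
which leaves $e(s)$ at a fixed angle, other than $0$ or $\pi$, moves towards $e(\infty)$ with nonzero speed.
\end{lemma}
\begin{proof}
Suppose that $P$ and the ray are on the left. The geodesics from $e(s)$ to $P$ give a Jacobi field which is
negative at $e(s)$ and tends to zero at $P$. Hence $\alpha_P' = u'(0) > 0$. The limit follows from Lemma
\ref{le:far}. For the rays at a fixed angle we have $u(0)<0$ and $u'(0) = 0$, so $u \to -\infty$.
\end{proof}

\section{Geodesic networks and their types}
We begin with a version of the wedge property of Steiner trees \cite{GP}.

\begin{lemma}\label{le:wedge}
Let $\Gamma$ be a component of an expander. An open arc of $\del B$ which contains no end of $\Gamma$ subtends an
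angle at most $2\pi/3$ at every vertex of $\Gamma$. In particular, $\Gamma$ has at least two ends, and it lies
in every closed geodesic half-plane whose closure contains its ends.
\end{lemma}
\begin{proof}
Otherwise some vertex $v$ is the apex of a closed sector with angle in $(2\pi/3,\pi)$ and with no end in the
interior of its arc. Choose such a sector containing the fewest vertices. Some edge at $v$ enters its interior.
This edge is not a ray, so it leads to a vertex $v'$ in the sector. By Lemma \ref{le:aim} the arc subtends a
larger angle at $v'$. Thus $v'$ is the apex of a sector of the same kind, which lies in the first one and omits
$v$. This is a contradiction. The last assertion follows because half-planes are convex.
\end{proof}

\begin{proposition}\label{pr:area}
A bounded face of an expander with $n$ sides has Euclidean area $(n-6)\pi/6$. Hence the type of every expander is
admissible.
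\end{proposition}
\begin{proof}
Every component reaches $\del B$, so the face is simply connected. The Gauss--Bonnet formula gives
$n\pi/3 - 2\,\mathrm{Area} = 2\pi$.
\end{proof}

The next result is \cite[Theorem 4.4]{INS}. We give a short version of the proof, since we use the functional
which appears in it again.

\begin{proposition}\label{pr:uniq}
A fan has at most one expander of each type.
\end{proposition}
\begin{proof}
We may assume that the type is connected and has a vertex. Let $b_i$ be a Busemann function for the $i$-th end,
and let $v_i$ be the vertex adjacent to that end. The function
\[
\calL = \sum_{\text{edges } vv'} d(x_v,x_{v'}) + \sum_i b_i(x_{v_i})
\]
of the positions of the vertices is convex, and an expander is a critical point near which $\calL$ is smooth.
Since $K<0$, the second variation of each term is positive unless the vertices involved move tangentially to the
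corresponding edge. No nonzero vector is tangent to three edges at a vertex, so the Hessian is positive definite.
The expander is therefore the only minimizer of $\calL$.
\end{proof}

In \S 4 we shall not keep track of crossings. This is justified by the following analogue of Tutte's theorem
\cite{T}. The method of counting extrema is that of \cite{GGT}.

\begin{lemma}\label{le:emb}
Let a connected type with $k \geq 3$ ends be mapped to $B$. Suppose that the trivalent vertices go to $\RR^2$, that
the edges are geodesics of positive length which meet at angles $2\pi/3$ in the correct cyclic order, and that the
ends go to distinct points of $\del B$ in the correct cyclic order. Then the map is an embedding.
\end{lemma}
\begin{proof}
If there are $F$ bounded faces, there are $k-2+2F$ trivalent vertices. Each face determines a closed curve, which
includes an arc of $\del B$ if the face is unbounded. Choose $z \in \del B$ which is not an endpoint of the
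geodesic through any edge. Let $h(x) \in \del B \setminus \{z\} \cong \RR$ be the other endpoint of the geodesic
from $z$ through $x$. Then $h$ is strictly monotone on each edge and on $\del B\setminus\{z\}$. At each vertex and
at each end, it has a local extremum along exactly one of the face curves. So there are $2(F+k-1)$ extrema in all.
Each of the $F+k-1$ curves not passing through $z$ has at least two. Hence each has exactly two, and the curve
through $z$ has none.

Since $z$ may be taken in any boundary arc, the curves of the unbounded faces are simple. The curve of a bounded
face meets a generic geodesic at most twice, so it is simple too. Indeed, at a double point $y$ it would split into
two loops, and a geodesic separating $y$ from a suitable point of each loop would meet it four times. All these
curves are positively oriented: the unbounded ones follow $\del B$, and the bounded ones turn left at every vertex,
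including the vertex farthest from the origin.

We can thus extend the map to each face by an orientation preserving homeomorphism onto a Jordan domain. On the
open disc the result is a proper local homeomorphism to $\RR^2$, hence a homeomorphism.
\end{proof}

\section{Networks of prescribed type}
The following proposition completes the proof of part i) of the main theorem.

\begin{proposition}\label{pr:real}
Let $G$ be a connected admissible type, with one end chosen as the root, and let $I \subset \del B$ be an open arc.
There is an expander of type $G$ whose ends lie in $I$, with the root leftmost.
\end{proposition}

To treat a disconnected type, list the ends from left to right and take the components in the order of their
first ends. The ends of each component then lie in a single interval between the ends already placed, and we choose
$I$ inside that interval. The components are disjoint by Lemma \ref{le:wedge}.

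The difficulty in Proposition \ref{pr:real} is that a heptagon with three given sides cannot in general be completed.
We shall first give each face three or four vertices, in such a way that its two free sides are asymptotic. The face
is closed later, much farther out. Closing it disturbs those two sides slightly, and a fixed point argument at the
end removes all the discrepancies at once.

We may assume that $G$ has a vertex. Attach an infinite binary tree to each end other than the root. In the resulting
graph $\hat G$, the unbounded faces have infinitely many vertices. We draw a finite part of $\hat G$, starting from
the root. Each new vertex is placed on a geodesic already drawn, and its other two edges leave at angles $\pm\pi/3$.
For the moment lengths are signed, and crossings are ignored.

An edge of which only the first vertex, its {\it base}, has been drawn is {\it loose}, and is drawn as a ray. The loose
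edges are ordered from left to right. A face which has been begun but not completed is {\it open}, and
$\mu(f) \leq \infty$ denotes the number of its vertices not yet drawn. The {\it gap} of a face between two loose edges is
the endpoint of the left one minus the endpoint of the right one.

\begin{lemma}\label{le:once}
If $\mu \geq 3$ for all open faces, then no vertex of $\hat G$ has been drawn twice.
\end{lemma}
\begin{proof}
The dual of $\hat G$, built from unit equilateral triangles, is simply connected. Its links are lines, half-lines, or
circles of length greater than $2\pi$, so it is a CAT(0) space. The triangles dual to the drawn vertices form a disc
which maps to this space. The link of each vertex of the disc maps either onto a whole link, or onto an arc whose
complement has length at least $\pi$. The map is thus a local isometry, and therefore an embedding
\cite[Proposition II.4.14]{BH}.
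\end{proof}

We use two configurations, shown in Figure 1. A {\it zigzag} on a loose edge $e$ consists of four consecutive vertices
$v_1,\ldots,v_4$, at which the path from $e$ to the {\it outgoing edge} $e'$ turns right, left, right, left. Rays leave
to the left from $v_1$ and $v_3$, and to the right from $v_2$ and $v_4$. The face to the left of $e$ gains one vertex, and
the face to the right gains two. The new faces $v_1v_2v_3$ and $v_2v_3v_4$ are called {\it strips}. They have
$\mu \geq 4$. The faces to the left and right of $e'$ have two vertices and one vertex respectively. We also use the
mirror image of this configuration.

One of the two finite edges of a strip is a {\it short edge}. All short edges will have the same length $\tau \geq 0$. The
other finite edge is the {\it control edge} of the strip. In a zigzag, $v_2v_3$ is short. By Lemma \ref{le:aim},
\begin{equation}
\begin{array}{c}
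\text{if $\tau=0$, the gap of a strip has the sign of its control length,}\\
\text{and has nonzero derivative with respect to that length.}
\end{array}
\label{eq:strip}
\end{equation}
When its three inner lengths vanish, we say that the zigzag is {\it collapsed}. It is then a doubled geodesic which crosses
$e$, in the directions $\pi/3$ and $-2\pi/3$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\draw (-1.2,0) node[above]{$e$} -- (0,0) node[below left]{$v_1$} -- (.4,-.69) node[left]{$v_2$}
 -- (1.2,-.69) node[right]{$v_3$} -- (1.6,-1.39) node[above right]{$v_4$} -- (2.8,-1.39) node[above]{$e'$};
\draw (0,0) -- ++(60:1.3);
\draw (1.2,-.69) -- ++(60:1.6);
\draw (.4,-.69) -- ++(240:1.5);
\draw (1.6,-1.39) -- ++(240:1.1);
\begin{scope}[xshift=6.6cm,yshift=-.9cm]
\draw[double] (0,1.73) node[above]{$Q$} -- (-1.5,-.87) node[left]{$P$} -- (1.5,-.87) node[right]{$q$} -- cycle;
\draw (0,0) node[right]{$v$} -- (180:1.8);
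\draw (0,0) -- (60:1.7);
\draw (0,0) -- (-60:1.6);
\node[above left] at (-1,0) {$a$};
\node[right] at (.55,.85) {$a_L$};
\node[below left] at (.55,-.87) {$a_R$};
\node[below] at (-.5,0) {$e$};
\end{scope}
\end{tikzpicture}
\caption{A zigzag, and a schematic pinwheel with its zigzags collapsed}
\end{figure}

For the second configuration, let $e$ be a ray from a point $a$. Let $Q \in \del B$ lie to its left and $P \in B$ to its
right, with
\[
\pi/3 \leq \alpha_Q(0) < 2\pi/3, \qquad \alpha_P(0) > \pi/3.
\]
Define $s^*$ by $\alpha_Q(s^*) = 2\pi/3$. For $0<s<s^*$, let $e_L$ and $e_R$ be the left and right branches at $v = e(s)$.
By Lemma \ref{le:aim} there are unique points $a_L \in e_L$ and $a_R \in e_R$, both beyond $v$, at which $Q$ and $P$ are
seen in the directions $\pi/3$ and $-2\pi/3$ respectively. Let $q_L(s)$ be the forward endpoint of the geodesic from $Q$
through $a_L$, and $q_R(s)$ that of the geodesic from $P$ through $a_R$. Both lie between $e_L(\infty)$ and $e_R(\infty)$,
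and $q_R$ lies to the right of $e(\infty)$. If $\alpha_Q(0)>\pi/3$, these definitions make sense for $s=0$ as well.

\begin{lemma}\label{le:pin}
The function $q_L - q_R$ has negative derivative. It has a zero in $(0,s^*)$ if either $\alpha_Q(0) = \pi/3$, or $q_L(0)$
lies to the left of $e(\infty)$.
\end{lemma}
\begin{proof}
The Jacobi field of the family $e_L$ has $u<0$ and $u'=0$ at $v$, so $u'<0$ at $a_L$. The geodesic from $Q$ meets $e_L$ at a
constant angle, so its Jacobi field $U$ has $U' = u' < 0$ at $a_L$. Since $U$ tends to zero at $Q$, we have $UU'>0$. Thus
$U \to -\infty$, and $q_L$ moves to the right. In the same way $q_R$ moves to the left.

As $s \to s^*$ we have $a_L \to v$ and $q_L \to e_R(\infty)$, so $q_L - q_R$ becomes negative. It remains to see that it is
positive for small $s$. This is clear under the second hypothesis. Under the first, $a_L \to Q$ as $s \to 0$. From $a_L$, the
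points $v$ and $q_L$ are seen in directions which differ by $\pi/3$, so Lemma \ref{le:far} forces $q_L \to Q$.
\end{proof}

The lemma applies when $e$ is the outgoing edge of a collapsed zigzag, and $Q$ and $P$ are the endpoints of its left and
right rays. The {\it pinwheel move} on $e$ places $v$ at the zero, and places collapsed zigzags at $a_L$ and $a_R$. The three
faces at $v$ then have four vertices each, and gap zero.

\begin{proof}[Proof of Proposition \ref{pr:real}]
We proceed in stages. After each stage we have a finite part of $\hat G$, with $\mu \geq 3$ for all open faces, and a family
of drawings of it. The family depends smoothly on $\tau \in [0,\tau_0]$ and on a point $w$ of a box
$W = \prod[-\e_i,\e_i]$. The gap of each bounded open face is one of the coordinates $w_i$. These coordinates are {\it active}.
The others are {\it retired}, and each of them comes with a continuous function $\hat w_i(w,\tau)$ satisfying
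$|\hat w_i| < \e_i$.

A {\it wall} is a maximal sequence of consecutive loose edges separated by bounded faces. It may consist of a single edge.
The rays of a wall have a common endpoint when the active coordinates vanish. We require the following.
\begin{itemize}
\item[(a)] The endpoints of different walls lie in disjoint subarcs of $I$, in the correct order and to the right of the root.
\item[(b)] Each wall contains at most one pair of adjacent faces which both have $\mu = 3$.
\item[(c)] Let $\mu(f) = 3$, and let $\xi$ be the endpoint of any ray in the wall of $f$. The base of the right ray of $f$ lies
strictly to the right of the geodesic which runs through the base of its left ray to $\xi$.
\item[(d)] All edges other than short edges and control edges have positive length.
\item[(e)] If $\hat w_i = w_i$ for all retired $i$, then all angles at the vertices are $2\pi/3$.
\end{itemize}
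We may always shrink $\tau_0$ and the intervals of the active coordinates, but not those of the retired ones. By compactness,
it is enough to check (a), (c) and (d) when $\tau$ and the active coordinates vanish. Initially we draw the root edge as a
complete geodesic with both endpoints in $I$, and take any point on it as its base.

For a new stage, choose a wall which either contains a face, or is a single edge leading to a vertex of $G$. Let its rays be
$\rho_0,\ldots,\rho_b$, with bases $x_0,\ldots,x_b$. Let $f_j$ be the face between $\rho_{j-1}$ and $\rho_j$, and let $f_0$ and
$f_{b+1}$ be the unbounded faces on either side. Retire the coordinates of $f_1,\ldots,f_b$. In Steps 1 and 2, $\mu(f_j)$ means the
value at the beginning of the stage.

One ray will be the {\it anchor}, and we call its endpoint $\xi$. The first new vertex is placed on it, at a large distance $S$
from its base. Every other $\rho_j$ will be {\it redirected}, that is, replaced by another geodesic from $x_j$, with no other change
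to the old drawing. Limits and error terms refer to $S \to \infty$, and are uniform in the old parameters. In Steps 1--3 all new
short edges and control edges have length zero.

\medskip\noindent{\it Step 1: starting.} Suppose that no face of the wall has $\mu = 3$. Take $\rho_0$ as the anchor and put a mirrored
zigzag on it, so that $f_1$ gains one vertex. Redirect $\rho_1,\ldots,\rho_b$ to the endpoint of the right rays of the zigzag, and go to
Step 3.

Otherwise we start by {\it capping} a face. Suppose that $\mu(f_j) = 3$, and that $\rho_{j-1}$ has been ended at a new vertex which tends
to $\xi$. Let $y$ be the next vertex of $f_j$, placed at distance zero. One of the other edges at $y$ is a ray prolonging $\rho_{j-1}$,
with endpoint $Q$, say. The other is an edge of $f_j$. Follow the latter to the point $a$ at which $x_j$ is seen in the direction $-\pi/3$.
Place the last vertex of $f_j$ there, and redirect $\rho_j$ to $a$. At $y$, the point $x_{j-1}$ is seen exactly in the direction $-\pi/3$,
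and $x_j$ is seen within $o(1)$ of it. By (c) and Lemma \ref{le:aim}, the edge $ya$ has positive length.

Let $e$ be the third edge at $a$. It has the following properties, and we call any such edge a {\it leg}:
\begin{quote}
It starts at the final vertex $a$ of some $\rho_j$ and turns from $\rho_j$ by $-\pi/3$. Moreover $a \to \xi$, and
$\psi = -\pi/3+o(1)$ at $a$. The face to its left is new and has two vertices. The other ray of that face ends at a point $Q$ with
$\pi/3 \leq \alpha_Q(0) \leq \pi/3+o(1)$.
\end{quote}
Indeed, $x_{j-1}$ and $x_j$ are seen asymptotically inward, so $\psi = -2\pi/3+o(1)$ at both ends of $ya$. By Lemma \ref{le:far},
$\theta$ changes by $o(|y|^{-2})$ along this edge, and $Q$ is seen from $a$ with $\psi = o(1)$. The lower bound on $\alpha_Q(0)$ is
Lemma \ref{le:aim}.

If the wall contains adjacent faces $f_j$, $f_{j+1}$ with $\mu = 3$, take $\rho_j$ as the anchor and cap both, the left one by the mirror
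construction. The first new vertex and its two neighbours belong to a new face, which we regard as a strip, with one short edge and one
control edge. If there is no such pair, choose any $f_j$ with $\mu = 3$. Take $\rho_{j-1}$ as the anchor and cap $f_j$, letting the edge
which leads to $y$ be short. In both cases we obtain a leg pointing to the right, and the mirror image of a leg pointing to the left. By (b),
each enters a face with $\mu \geq 4$, and the rest of the wall contains no adjacent pair with $\mu = 3$.

\medskip\noindent{\it Step 2: crossing the wall.} We describe what is done with the right leg; the left one is treated symmetrically. Let $e$
be a leg which enters $f_j$, where $\mu(f_j) \geq 4$. This face has so far gained only the vertex $a$.

If $\mu(f_j) \geq 5$, put a mirrored zigzag at the point of $e$ where $\alpha_Q = 2\pi/3$. The left face now has four vertices and gap zero,
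and $f_j$ still has at least three vertices to come. Let $q$ be the endpoint of the right rays of the zigzag. Redirect the remaining rays
$\rho_j,\ldots,\rho_b$, if any, to $q$, and stop.

If $\mu(f_j) = 4$, we apply Lemma \ref{le:pin} with $P = x_j$, for which $\alpha_P(0) = 2\pi/3+o(1)$. We must check its hypothesis when
$\alpha_Q(0)>\pi/3$. For $s=0$ the branch $e_L$ has $\psi = o(1)$. Lemma \ref{le:far}, used at $a_L$ and then at $a$, gives
\[
e_L(\infty) - q_L(0) = (2+o(1))\big(Q - e_L(\infty)\big) = o(|a|^{-2}), \qquad
e_L(\infty) - e(\infty) = \frac{\pi/3+o(1)}{|a|^{2}}.
\]
So $q_L(0)$ does lie to the left of $e(\infty)$.

Place $v$ at the zero given by the lemma, and put $q = q_L = q_R$. Put a zigzag at $a_L$. At $a_R$ draw only the first two vertices $v_1,v_2$
of a zigzag. The right ray from $v_2$ passes through $x_j$, and we redirect $\rho_j$ along it. This closes $f_j$, whose last four vertices are
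$a,v,v_1,v_2$. The other two faces at $v$ have four vertices each, and gap zero.

If $\mu(f_{j+1}) \geq 4$, let $v_1v_2$ be short. The third edge at $v_2$ is then a leg entering $f_{j+1}$. If $\mu(f_{j+1}) = 3$, add $v_3$ as in a
zigzag, which creates the strip $v_1v_2v_3$, and cap $f_{j+1}$ with $y = v_3$. This gives a leg entering $f_{j+2}$, and $\mu(f_{j+2}) \geq 4$. In both
cases the new leg has $q$ in the role of $Q$, and we repeat Step 2. The process stops at $f_{b+1}$ at the latest.

The edges $e$, $e_L$, $e_R$ and the new rays above all start with $|\psi| \leq 2\pi/3+o(1)$. By Lemma \ref{le:far}, all new vertices and all new
endpoints therefore tend to $\xi$. Note also that in either alternative $q$ lies to the right of $e(\infty)$, while $Q$ and the endpoint of the
prolongation of $\rho_{j-1}$ lie to its left.

\medskip\noindent{\it Step 3: pinwheels.} Whenever the outgoing edge of a zigzag borders a bounded face, apply the pinwheel move to it, or the mirror
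image of that move. Each move draws a new vertex of $G$ and preserves the condition $\mu \geq 3$. By Lemma \ref{le:once}, this process stops. The new
endpoints lie strictly between the points $Q$ and $P$ of the move. Now every bounded open face in the new part, and in what is left of the chosen wall,
has gap zero.

\medskip\noindent{\it Step 4: opening the gaps.} Fix a large $S$. We give the new short edges length $\tau$, and prescribe small values for all the gaps
which Steps 1--3 have made zero. Consider the moves in the order in which they were made. The unknowns in each are the positions of its vertices on their
edges, its control lengths, and the directions of any rays redirected to infinity. The equations prescribe the gaps it creates, and the angles at which
redirected rays arrive at new vertices.

When $\tau=0$, the gap of a strip with control length zero vanishes whatever the other unknowns may be. By (\ref{eq:strip}) the Jacobian is thus block
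triangular, and nonsingular in the control lengths. The remaining block is nonsingular by Lemmas \ref{le:aim} and \ref{le:pin}. The implicit function
theorem gives a smooth family of solutions, uniformly over the compact set of old parameters. We fix the gaps in question at a small positive constant for
the unbounded faces. For the bounded faces they are the new active coordinates.

For the retired coordinate $w_i$ of $f_j$, let $\hat w_i$ be the gap between $\rho_{j-1}$ and $\rho_j$ after these have been redirected and prolonged to
infinity. All these rays converge to the geodesics from their bases to $\xi$. So $|\hat w_i| < \e_i$ if $S$ is large and the new parameters are small. If
$\hat w_i = w_i$ throughout the wall, then no ray has in fact moved, since the anchor has not. This proves (e). We may also assume that
\begin{equation}
\begin{array}{c}
\text{if $\mu(f_j) \geq 4$ at the beginning of the stage, then either $f_j$ gains no vertex}\\
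\text{and $\hat w_i$ is its new active coordinate, or else $\hat w_i > 0$.}
\end{array}
\label{eq:pos}
\end{equation}
This follows from the last sentence of Step 2, and is clear in the first case of Step 1.

Properties (a) and (d) hold by construction. For (b), observe that most new rays border a strip or an unbounded face, and so cannot separate two faces with
$\mu=3$. Such a pair can occur only across one of the following:
\begin{itemize}
\item the ray at $y$, when Step 1 caps a single face;
\item the ray at $v_1$ in Step 2, when $v_1v_2$ is short;
\item on each side, the first of the rays redirected to infinity.
\end{itemize}
Before Step 4 these rays have different endpoints, so they belong to different walls.

Finally we check (c). For an old face which gains no vertex, it persists when $S$ is large. Suppose that $f_j$ gains a new left ray. That ray starts with $\psi$
between $-2\pi/3-o(1)$ and $-\pi/3+o(1)$, while $x_j$ is seen asymptotically inward, so $x_j$ lies to its right. The case of a new right ray is symmetric. A new
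face with $\mu = 3$ has four vertices. Follow its boundary from the left base to the right base. Along each edge of positive length, and there is at least one,
the common endpoint of the two rays lies strictly to the left. We therefore cross the geodesics through that endpoint from left to right, which gives (c). This
completes the stage.

\medskip\noindent{\it Conclusion.} Each stage draws a new vertex of $G$. By Lemma \ref{le:once}, after finitely many stages no wall can be chosen. We have then drawn
$G$, with finite trees attached to its ends, and all coordinates are retired. By Brouwer's theorem, for each $\tau$ the map $\hat w(\cdot,\tau): W \to W$ has a fixed
point $w^\tau$. Along some sequence $\tau \searrow 0$ these converge to a fixed point $w^0$ for $\tau = 0$.

A bounded strip has $\mu \geq 4$ when it is created, and it eventually gains a vertex. Applying (\ref{eq:pos}) to its successive coordinates, we see that its original gap
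is positive at $w^0$. The gaps of the unbounded strips are positive by definition. By (\ref{eq:strip}), all control edges have positive length at $(w^0,0)$, and hence also
at $(w^\tau,\tau)$ for small $\tau>0$ in the sequence.

In this drawing all edges have positive length, all angles are $2\pi/3$, and the ends are in the correct order. Remove the extra vertices one at a time, each time replacing a
vertex with two rays by the prolongation of its third edge. This preserves the order of the ends. By Lemma \ref{le:emb}, what remains is an expander of type $G$.
\end{proof}

\section{The number of solutions}
Let $N_c$ denote the number of connected expanders. The components of an expander define a noncrossing partition of its ends, with no singletons. Conversely, two blocks of such
a partition lie in disjoint arcs, so by Lemma \ref{le:wedge} any connected expanders for the blocks are disjoint. Therefore
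\begin{equation}
N(C_0) = \sum_{\mathcal P}\ \prod_{J \in \mathcal P} N_c(J),
\label{eq:sum}
\end{equation}
where the sum runs over these $R_k$ partitions. Since $N_c \geq 1$ for every fan \cite{MS}, we have $N(C_0) \geq R_k$.

By Propositions \ref{pr:area} and \ref{pr:uniq}, $N(C_0)$ is at most the number of admissible types. Kuperberg \cite{K} proved that the number of types with $k$ ends whose bounded
faces have at least {\it six} sides equals the dimension of the space of $G_2$-invariants in $(\mathbb C^7)^{\otimes k}$; see also \cite{W}. Hence
\[
N(C_0) \leq \dim\big((\mathbb C^7)^{\otimes k}\big)^{G_2} \leq 7^k .
\]
To finish the proof of ii), we exhibit fans for which every factor in (\ref{eq:sum}) equals one. By the next proposition, the fan with angles $\e,\e^2,\ldots,\e^k$ has this property
when $\e$ is small.

\begin{proposition}
Consider a sequence of fans with ends $p_1 > \cdots > p_k$, and put $\delta_j = p_j - p_{j+1}$. If $\delta_1 \to 0$ and $\delta_{j+1}/\delta_j \to 0$ for every $j$, then eventually
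$N_c = 1$.
\end{proposition}
\begin{proof}
Take a connected expander for each fan. Passing to a subsequence, we may assume that their type is fixed and that all quantities below converge. By Proposition \ref{pr:uniq}, it suffices to
identify this type.

Let $v$ be a vertex. By Lemma \ref{le:wedge}, the limiting directions in which the ends are seen from $v$ leave no angle greater than $2\pi/3$ empty. In particular $|v| \to \infty$, and at least
two of these directions are not inward. If $p_j$ and $p_i$, $j<i$, have distinct limiting directions which are not inward, then $|v|^2\delta_j$ has a finite positive limit, by Lemma \ref{le:far}.
This can happen for only one $j$. So there are exactly three limiting directions: the inward one, that of $p_j$, and the common direction of $p_{j+1},\ldots,p_k$. The last two must be
$\psi = \pm\pi/3$. Thus
\[
2 \leq j \leq k-1, \qquad |v|^2\delta_j \to 2\pi/3 .
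\]
We call $j$ the level of $v$, and show by induction on $k$ that distinct vertices have distinct levels. When $k=2$ there are no vertices.

Let $v$ be a vertex farthest from the origin, of level $j$. Any edge which leaves $v$ with $|\psi| \leq \pi/2$ is a ray. Some edge has $|\psi| \leq \pi/3$, so it is a ray, with
$\psi \to \pm\pi/3$. A second edge then has $\psi \to \mp\pi/3$, and is a ray as well. These two rays bound a face, so they end at $p_j$ and $p_{j+1}$.

Replace them by the prolongation of the third edge, which ends at $p_{j+1} + (\frac12+o(1))\delta_j$. The new fans satisfy the hypothesis, with $k-1$ ends. Their differences satisfy
$\delta_i' \sim \delta_i$ for $i<j$, and $\delta_i' \leq (\frac12+o(1))\delta_j$ for $i \geq j$. Any remaining vertex $v'$ has $|v'| \leq |v|$, so its new level is less than $j$, and equals its old
level. This completes the induction.

There are $k-2$ levels and $k-2+2F$ vertices. Hence $F = 0$, and each level occurs once. The first pair of ends removed is therefore $p_{k-1},p_k$. Repeating the argument determines the tree.
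\end{proof}

In view of part i), part iii) is a combinatorial statement. The dual of a connected admissible type with $k \geq 3$ is a triangulated $k$-gon with $F$ interior vertices, all of degree at least seven,
and conversely. The upper bound below, and its proof, are essentially those of \cite[\S 4]{HP}. It passes to disconnected types by adding over the components.

\begin{proposition}
If $F \geq 1$, such a triangulation has $k > \phi F + 5$. For every $k \geq 7$ there is one with $F \geq \max\{1,\lfloor (k-15)/\phi \rfloor\}$.
\end{proposition}
\begin{proof}
We prove the inequality by induction. The quantities $k-2$ and $F$ are additive when we cut along an interior edge joining two boundary vertices, so we may assume that there is no such edge. The interior
vertices then span a connected, simply connected complex $D$. Let $k'$ be the length of the walk around its boundary. By Euler's formula, $D$ has $3F-3-k'$ edges, and there are $k+k'$ edges from $D$ to the
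boundary of the polygon. Summing the degrees of the vertices of $D$ gives
\begin{equation}
k \geq F + 6 + k',
\label{eq:ring}
\end{equation}
with equality if all these degrees are seven. This settles the case $F=1$. If $F \geq 2$, then $D$ has at most $k'$ boundary vertices. By induction, applied to its two-dimensional blocks, it has at most
$k'/\phi$ interior vertices. So $F \leq \phi k'$, and (\ref{eq:ring}) gives $k \geq \phi F+6$.

For the examples, call a triangulated polygon {\it good} if its interior degrees equal seven and its boundary degrees are at most five. A good polygon with $n$ vertices and perimeter $k'$ can be surrounded by
a ring of triangles so that all its vertices acquire degree seven. The new perimeter is $n+6+k'$. The new boundary vertices have degree three or four, and some have degree three. By attaching a row of triangles
along one edge, we can then increase the perimeter by any amount while keeping the polygon good.

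We claim that for each $m \geq 3$ there is a good polygon with $m$ vertices and perimeter at most $m/\phi+9$. For $m \leq 23$, take a row of triangles. For $m \geq 24$, put
$n = \lfloor (m-15)/\phi^2 \rfloor \geq 3$. Surrounding the polygon for $n$ by a ring gives at most $\phi^2 n+15 \leq m$ vertices, and we add triangles until there are exactly $m$. The perimeter is then
$m-n \leq m/\phi+9$, which proves the claim.

One more ring gives a polygon with $m$ interior vertices and any perimeter $k \geq \phi m+15$. The small cases are covered by a vertex of degree $k \geq 7$, and by the ring around a triangle, which has $F=3$ and
perimeter $12$.
\end{proof}

We turn finally to iv). Four ends admit no bounded faces, so a connected expander is one of two trees.

\begin{proposition}
Let $p_1,\ldots,p_4$ be in cyclic order, and let the geodesics $p_1p_3$ and $p_2p_4$ cross at $z$. For $g$, and also for the hyperbolic metric, both trees occur if the angle at $z$ lies in $(\pi/3,2\pi/3)$, and
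exactly one occurs otherwise.
\end{proposition}
\begin{proof}
The tree which pairs $p_1$ with $p_2$ corresponds to
\[
\calL(x,y) = b_1(x)+b_2(x)+d(x,y)+b_3(y)+b_4(y).
\]
We have $2\calL \geq (2b_1+2b_2+b_3+b_4)(x) + (b_3+b_4)(y)$. The second term is bounded below. The first is convex, and its slope along any ray is eventually positive, so it is proper. The same holds with the
roles of $x$ and $y$ exchanged, so $\calL$ has a minimum.

If the minimum has $x \neq y$, it is a tree of the required type. If it has $x=y$, then this point minimizes $(b_1+b_3)+(b_2+b_4)$, and so equals $z$. In that case there is no such tree, by the proof of
Proposition \ref{pr:uniq}.

Let $u_i$ be the unit vector at $z$ pointing to $p_i$. The derivative of $\calL$ at $(z,z)$ in the direction $(X,Y)$ is
\[
|X-Y| - \langle u_1+u_2, X-Y\rangle .
\]
Thus $(z,z)$ fails to be a minimum exactly when $|u_1+u_2|>1$, that is, when the angle between $u_1$ and $u_2$ is less than $2\pi/3$. For the other tree, the relevant angle is the supplement of this one.
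\end{proof}

Consider first the ends $-2\e$, $0$, $5\e$, $\pi$, with $\e \to 0$. For $g$, the point $z$ lies on the ray $\theta = 0$, and it sees $-2\e$ and $5\e$ in opposite directions. Lemma \ref{le:far} forces
$|z|^2\e \to \pi/7$. So the angle at $z$ tends to $2\pi/7 < \pi/3$, and there is one connected expander. In the upper half-plane model of the hyperbolic metric, after rescaling, the two geodesics tend to the
vertical line over $0$ and the semicircle over $[-2,5]$. These meet at the angle $\arccos(3/7) \in (\pi/3,\pi/2)$, so there are two hyperbolic trees.

Next take the ends $\pm3\e$, $\pm7\e$. By symmetry $z$ again lies on the ray $\theta=0$. Now $|z|^2\e \to \pi/10$, the angle tends to $3\pi/5$, and there are two connected expanders. The semicircles over
$[-7,3]$ and $[-3,7]$ meet at the angle $2\arccos(2/5) > 2\pi/3$, so there is only one hyperbolic tree. This proves iv), and completes the proof of the main theorem.

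\end{document}
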